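# Degeneracy orderings and colorings in poly(log log n) rounds of massively parallel computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an $n$-vertex graph of arboricity $\alpha$ can be acyclically oriented with outdegree at most $(2+\varepsilon)\alpha$, and properly colored with at most $(2+\varepsilon)\alpha+1$ colors, in $\mathrm{poly}(\log\log n)$ rounds of massively parallel computation. The algorithm is randomized and uses $O(n^\delta)$ memory per machine and near-linear total memory, for any fixed $\varepsilon,\delta>0$. The previous bound for this number of rounds was $O(\alpha\log\log n)$, and obtaining any constant factor was open. The factor $2$ cannot be lowered. Along the way we approximate the coreness of every vertex within a factor of $2+\varepsilon$ in $\mathrm{poly}(\log\log n)$ rounds.

## 1 Introduction

**Peeling sparse graphs.** The *density* $\rho$ of a graph $G$ is the maximum of $|E(H)|/|V(H)|$ over its nonempty subgraphs $H$. The arboricity $\alpha$ and the degeneracy of $G$ both lie between $\rho$ and $2\rho$.

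Many algorithms for sparse graphs begin by *peeling*: they remove all vertices of degree at most $(2+\varepsilon)\rho$ at once, and repeat. Each step removes a constant fraction of the remaining vertices. The result is a sequence of $O(\log n)$ blocks in which every vertex has at most $(2+\varepsilon)\rho$ neighbors in its own block and the later ones. We call this a *block ordering of degeneracy $(2+\varepsilon)\rho$*.

Such an ordering yields an acyclic orientation of small outdegree, a decomposition into few forests, and a coloring with few colors. Barenboim and Elkin [3] made it a standard tool of distributed computing. Pilipczuk, Siebertz, and Toruńczyk [16] extended it to obtain circuits of logarithmic depth for model checking.

**Massively parallel computation.** In the MPC model [13], the input is spread over machines that communicate in synchronous rounds. We work in the *strongly sublinear* regime, where a machine holds $O(n^\delta)$ words for an arbitrarily small constant $\delta>0$. Direct peeling takes $O(\log n)$ rounds here, while the usual goal is $\mathrm{poly}(\log\log n)$.

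Ghaffari, Lattanzi, and Mitrović [8] obtained $(2+\varepsilon)$-approximations for orientation and coreness in $\sqrt{\log n}\cdot\mathrm{poly}(\log\log n)$ rounds. Forests can be colored with a constant number of colors in $O(\log\log n)$ rounds [6, 12]. For general graphs, Ghaffari and Grunau [5] reached $\mathrm{poly}(\log\log n)$ rounds, with outdegree and number of colors $O(\alpha\log\log n)$.

Most recently, Mitrović, Pan, and Sheu [15] studied trade-offs between the number of rounds and the approximation factor of peeling. They state as an open problem whether a constant factor can be attained in $\mathrm{poly}(\log\log n)$ rounds, for orientation or for any other problem they consider. We answer this question for orientation and coloring, with the same guarantee as direct peeling.

**Theorem 1.** *Fix $\varepsilon,\delta>0$. There is a randomized MPC algorithm that, given a graph with $n$ vertices, $m\ge1$ edges, and unknown density $\rho$, computes with high probability*

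1. *a block ordering with $O(\log n)$ blocks and degeneracy at most $(2+\varepsilon)\rho$;*
2. *an acyclic orientation with outdegree at most $(2+\varepsilon)\rho$; and*
3. *a proper coloring with at most $(2+\varepsilon)\rho+1$ colors.*

*It takes $O((\log\log n)^8)$ rounds, $O(n^\delta)$ memory per machine, and $\widetilde O(m+n)$ total memory. If $\rho\le\log^2n$, the first two objects are computed deterministically.*

The constant $2$ is optimal in all three statements, since a clique has degeneracy $2\rho$ and chromatic number $2\rho+1$. As an example, the theorem colors planar graphs with $7$ colors.

**Our techniques.** We start from an idea in [16, Section 4.1]. There, one peeling step requires circuit depth $O(\log r)$. The authors pay for this by raising the peeling threshold by a factor of $r$. A step then shrinks the graph by a factor of $r$, so the total depth stays $O(\log n)$.

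In MPC the expensive resource is fan-out. Graph exponentiation [14] compresses many steps into $O(\log\log n)$ rounds, provided that the product of the fan-outs along these steps is a small power of $n$. A step of fan-out $D$ therefore costs about $\log D$.

We apply the trade of [16] separately to groups of edges at each vertex. A group of about $D$ edges is tested against a threshold of about $\sqrt D$, and the answer is delivered after a *delay* of about $\log D$ steps. The delay pays for the fan-out, and the high threshold pays for the delay. Such a test is too coarse to remove a vertex. It does select about $\sqrt D$ edges, which move to a smaller group, and an edge can move only $O(\log\log n)$ times. For polylogarithmic $\rho$, this recovers the outdegree $O(\rho\log\log n)$ of [5].

Our main step removes the factor $\log\log n$. We choose in advance, for each vertex, a short list of neighbors that it will notify when it is peeled. All other neighbors will count it as present forever. To find the lists, we repeatedly run a load balancing process with delayed tests, moving the selected edges after every run. Since edges move few times, every vertex set has a run in which few of its outgoing edges move. That run certifies that the missing notifications do little harm to this set. Peeling with these lists has small fan-out, so it can be compressed.

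Several supporting tools come from earlier work. The analysis of exponentiation by counting paths, and the random partitions for large $\rho$, follow [5]. Degree sampling is used in [8]. Our load balancing process adapts the level-based methods of [1, 4]. The final coloring uses random color trials along a block ordering, as in [9].

**Additional results.** The *coreness* $\mathrm{core}(v)$ is the largest $d$ such that $v$ lies in a subgraph of minimum degree $d$. Our procedure peels the sparse part of a graph even when a dense part is present, which gives the following.

**Theorem 2.** *Fix $\varepsilon,\delta,\gamma>0$. There is a randomized MPC algorithm that with high probability computes, for every vertex $v$, a number between $\mathrm{core}(v)$ and $(2+\varepsilon)\,\mathrm{core}(v)$. It takes $O((\log\log n)^7)$ rounds, $O(n^\delta)$ memory per machine, and $O((m+n)n^\gamma)$ total memory.*

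For comparison, approximating even the maximum coreness within a fixed factor below $2$ is $\mathsf P$-hard [2].

**Organization.** Section 2 sets up the model and proves a simulation lemma. Section 3 computes a coarse orientation, which Section 4 turns into notification lists. Both theorems are proved in Section 5, and Section 6 lists the remaining questions.

## 2 Preliminaries

Graphs are simple and logarithms are binary. The number $n$ of vertices of the original input is assumed to exceed a suitable constant, and we put
$$\lambda=\lceil\log\log n\rceil .$$
Subroutines run on subgraphs $G=(V,E)$ of the input, and we write $\|G\|=|V|+|E|$. The notation $\widetilde O$ hides factors polylogarithmic in $n$. *With high probability* (w.h.p.) means with probability at least $1-n^{-c}$ for any prescribed constant $c$.

We fix rational constants $\varepsilon,\delta,\gamma\in(0,1]$ and put $\eta=\varepsilon/40$. Hidden constants may depend on these.

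**Block orderings.** A *partial block ordering* of $G$ is a sequence $B_1,\dots,B_\ell$ of disjoint, possibly empty, vertex sets. It has *degeneracy at most $d$* if every $v\in B_i$ has at most $d$ neighbors outside $B_1\cup\dots\cup B_{i-1}$. Vertices in no block are *left over*, and if there are none we have a *block ordering*. Blocks are numbered in order of removal, which is the reverse of the convention in [16].

Appending a partial block ordering of the graph induced by the leftover vertices preserves a common bound on the degeneracy.

**Sparsity outside a set.** For disjoint $S,C\subseteq V$, let $e_C(S)$ be the number of edges with one end in $S$ and the other in $S\cup C$. We say that $G$ is *$a$-sparse outside $C$* if
$$e_C(S)\le a|S|\qquad\text{for all }S\subseteq V\setminus C .$$
This property survives deleting edges. It implies that every vertex outside $C$ has at most $a$ neighbors in $C$. For $C=\emptyset$ it says that $\rho\le a$.

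The set $C$ appears only in the analysis and is never known to an algorithm. In statements about randomized algorithms, $C$ is fixed before the random choices.

**The model.** A machine stores $O(n^\delta)$ words of $O(\log n)$ bits. In each round it computes locally, and then sends and receives $O(n^\delta)$ words.

We use the fact that polynomially many records can be sorted, and their prefix sums computed, deterministically in $O(1)$ rounds and near-linear total memory [10, 11]. Consequently, in $O(1)$ rounds we can sum records by key, copy a record to all records that request it, and join two lists on a key. The memory used is near-linear in the size of the input and output.

Our subroutines have two parameters. The first is a rational $a\ge1/2$ with $O(\log n)$ bits, which is a guess for the density. The second is an integer $s$ with $\lambda\le s=O(\log n)$, which controls the error. A subroutine runs *within budget* if its total memory is $\widetilde O(2^{\gamma s}\|G\|)$.

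**Timed circuits.** A *timed circuit* with *horizon* $t$ is a directed graph of gates and wires. Each gate has an integer *stamp* in $[0,t]$, and each wire leads to a gate with a larger stamp. The *length* of a wire or a directed path is the difference between the stamps of its ends. The *size* of the circuit is the number of gates and wires.

A wire converts the value of its source into an integer vector. The value of a gate is a function of the sum of the vectors on its incoming wires. All values, vectors, and descriptions of these functions have $\widetilde O(1)$ bits, and the functions can be evaluated in space $\widetilde O(1)$.

Thus a gate can read $\widetilde O(1)$ inputs individually, using separate coordinates. It can also count arbitrarily many bits. By summing histograms, it can find an order statistic of arbitrarily many integers from a range of size $\widetilde O(1)$.

A timed circuit is *$\Gamma$-thin* if, for every $\tau\ge1$, every gate has at most $\Gamma^\tau$ outgoing wires of length $\tau$. We also call it $\Gamma$-thin if this holds throughout for incoming wires instead.

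**Lemma 1.** *Let $\Gamma\ge2$ and $t$ be at most polylogarithmic in $n$. All gates of a $\Gamma$-thin timed circuit with horizon $t$ and size $M\le n^{O(1)}$ can be evaluated deterministically in $O(\lambda+t\lambda^2/s)$ rounds, with total memory $\widetilde O(2^{\gamma s}M)$.*

*Proof.* Suppose the condition holds for outgoing wires. Let $f(w)$ be the maximum number of paths of length at most $w$ starting at one gate, including the trivial path. Then
$$f(w)\le1+\sum_{\tau=1}^w\Gamma^\tau f(w-\tau),$$
so $f(w)\le(2\Gamma)^w$ by induction. If the condition holds for incoming wires, the same bound applies to paths ending at one gate.

Put $w=\lfloor\gamma s/\log(2\Gamma)\rfloor$ and split the stamps into windows of $w+1$ consecutive values. There are $O(1+t\lambda/s)$ windows, and each contains at most $2^{\gamma s}M$ paths. We evaluate the windows in order, each in $O(\lambda)$ rounds.

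First, sum at each gate the contributions from earlier windows. Next, list all paths inside the window by doubling. A path with more than $2^i$ and at most $2^{i+1}$ wires splits uniquely into its first $2^i$ wires and the rest. Hence $O(\log t)=O(\lambda)$ joins suffice.

The paths form a forest, where the parent of a nontrivial path is obtained by deleting its first wire. Identify each node with a copy of the first gate of its path. The tree rooted at a trivial path $g$ is then a formula computing the value of $g$. Each node knows its ancestors, which are its suffixes. So all subtree sizes can be computed in $O(1)$ rounds.

Let $\sigma=n^{\delta/2}$. Put a node in class $i$ if its subtree has size in $[\sigma^i,\sigma^{i+1})$. There are $O(1)$ classes. A connected component of class $i$ has fewer than $\sigma$ leaves, because the full subtrees below these leaves are disjoint and each has size at least $\sigma^i$. The component thus has at most $\sigma(t+1)$ nodes and fits on one machine. A node identifies its component by its highest ancestor in the same class.

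Now process the classes in increasing order. At each node, sum the contributions of its children in lower classes. Then gather each component on one machine and evaluate it. This takes $O(1)$ rounds per class. ∎

## 3 Coarse orientations

This section introduces delayed tests in their simplest form. Here and in Section 4, edges carry *ranks* $c\in\{0,\dots,\lambda\}$, and rank $c$ has *delay* $\tau_c=2^c$. We will use that
$$n\le2^{\tau_\lambda}\qquad\text{and}\qquad\sum_{c\ge1}2^{-\tau_c}\le1 .$$

**Lemma 2.** *Let $a\le4\log^2n$. In $O(\lambda^3)$ rounds, deterministically and within budget, one can discard some edges of $G$ and orient the others with outdegree at most $64a\lambda$. If $G$ is $a$-sparse outside $C$, then at most $2^{-s-2}a|V|$ discarded edges have an end outside $C$.*

*Proof.* Every edge has a rank at each of its two ends, initially $\lambda$. The *port* $(v,c)$ is the set of edges at $v$ whose rank at $v$ is $c$. An edge is *open* if it has not been discarded and both its ranks are positive. Put
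$$\theta_c=2a\cdot4^{\tau_c},\qquad t^*=s+\lceil\log(8\lambda)\rceil .$$

We perform $2\lambda$ phases, and ranks change only at the end of a phase. Within a phase, let $A_t$ be the set of open edges for all $t\le0$. For $t\ge1$, call a port $p$ of rank $c\ge1$ *heavy at time $t$* if
$$|p\cap A_{t-\tau_c}|>\theta_c .$$
Let $A_t$ consist of the open edges both of whose ports are heavy at time $t$. By induction, $A_{t}\subseteq A_{t-1}$ for all $t$.

At the end of the phase, discard $A_{t^*}$. Every other open edge lies in $A_{t-1}\setminus A_t$ for one $t\in[1,t^*]$. Choose one of its ports that is not heavy at time $t$, and *demote* the edge there, that is, decrease its rank at that end by one.

A port $p$ of rank $c$ demotes at most $\theta_c$ edges in a phase. Indeed, let $t_0\ge1$ be the first time at which $p$ is not heavy. Every edge that $p$ demotes lies in $p\cap A_{t_0-1}\subseteq p\cap A_{t_0-\tau_c}$, which has size at most $\theta_c$. It follows that a port of rank $c<\lambda$ always has size at most
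$$2\lambda\theta_{c+1}=4a\lambda\cdot16^{\tau_c}\le(64a\lambda)^{\tau_c}.\tag{1}$$
The last bound also holds for ports of rank $\lambda$, since $n\le2^{\tau_\lambda}$.

In each phase, every open edge is discarded or demoted. Hence no edge is open after $2\lambda$ phases. Orient each remaining edge away from the end where it has rank $0$. By (1), all outdegrees are at most $64a\lambda$.

**Claim 1.** *Suppose $G$ is $a$-sparse outside $C$. In any phase, the number $x_t$ of edges of $A_t$ with an end outside $C$ satisfies $x_t\le2^{-t}a|V|$ for every integer $t$.*

*Proof.* For $t\le0$ this follows from sparsity. Let $t\ge1$, and let $U$ be the set of vertices outside $C$ that are incident with $A_t$. Then $x_t\le e_C(U)\le a|U|$.

Every vertex of $U$ has a port that is heavy at time $t$. Since an edge lies in two ports, the vertices outside $C$ have at most $2x_{t-\tau_c}/\theta_c$ such ports of rank $c$. By induction,
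$$x_t\le\sum_{c\ge1}4^{-\tau_c}x_{t-\tau_c}\le2^{-t}a|V|\sum_{c\ge1}2^{-\tau_c}\le2^{-t}a|V|.\qquad\lrcorner$$

Over all phases, the number of discarded edges with an end outside $C$ is therefore at most $2\lambda\cdot2^{-t^*}a|V|\le2^{-s-2}a|V|$.

It remains to implement a phase. For $1\le t\le t^*$, use a gate $(e,t)$ with stamp $2t$ to decide whether $e\in A_t$. For each nonempty port $p$ of positive rank, use a gate $(p,t)$ with stamp $2t+1$ to compute $|p\cap A_t|$. Values for times $t\le0$ are computed beforehand and stored as constants in the gates that need them.

An edge gate has two outgoing wires. A port gate of rank $c$ has at most $|p|$ outgoing wires, all of length $2\tau_c-1\ge\tau_c$. By (1), the circuit is $(64a\lambda)$-thin. Its size is $\widetilde O(\|G\|)$ and its horizon is $O(s)$, so Lemma 1 evaluates it in $O(\lambda^2)$ rounds. ∎

## 4 Computing notification digraphs

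We now make the notification lists precise.

**Definition 1.** A *notification digraph* of $G$ is a set $N$ of ordered pairs $(u,v)$ with $uv\in E$. For $X\subseteq V$, the *apparent degree* $\deg_N(v,X)$ is the number of neighbors $u$ of $v$ such that $u\in X$ or $(u,v)\notin N$.

Think of $X$ as the set of vertices not yet peeled. The apparent degree is monotone in $X$, and it is never smaller than the number of neighbors of $v$ in $X$. This section shows that few notifications suffice to keep it small on average.

**Lemma 3.** *In $O(\lambda^7)$ rounds and within budget, one can compute a notification digraph $N$ with outdegree $O(a\lambda^3)$ and the following property. If $G$ is $a$-sparse outside $C$, then w.h.p. all sets $S\subseteq V\setminus C$ satisfy*
$$\sum_{v\in S}\deg_N(v,S\cup C)\le(2+\varepsilon/4)\,a|S|+2^{1-s}a|V| .$$
*The algorithm is deterministic when $a\le4\log^2n$.*

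### 4.1 Choosing flexible edges

In the orientation of Lemma 2, every vertex can afford to notify all its outneighbors. The difficulty is to select the edges along which the head also notifies the tail.

For an oriented graph and a set $F$ of its edges, call the edges of $F$ *flexible* and the others *fixed*. Define
$$\mathrm{cost}_F(S)=\#\{\text{fixed edges with tail in }S\}+\#\{\text{flexible edges with both ends in }S\}.$$
Enlarging $F$ never increases the cost of any set.

**Lemma 4.** *Let $a\le4\log^2n$, and let $G$ be oriented with outdegree at most $k=64a\lambda$. In $O(\lambda^7)$ rounds, deterministically and within budget, one can compute an edge set $F$ of maximum degree $O(a\lambda^3)$ with the following property. If $G$ is $a$-sparse outside $C$, then all sets $S\subseteq V\setminus C$ satisfy*
$$\mathrm{cost}_F(S)\le(1+4\eta)\,a|S|+2^{-s-1}a|V| .$$

*Proof.* This time every edge has a single rank, initially $\lambda$. The port $(u,c)$ is the set of edges of rank $c$ with head $u$. The flexible edges are those of rank $0$. We use new thresholds and three further parameters:
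$$\theta_c=\lceil16k/\eta\rceil\cdot4^{\tau_c},\qquad P=\Big\lceil\frac{k\lambda}{\eta a}\Big\rceil,\qquad\Delta=k+P\theta_1,\qquad T=\Big\lceil\frac{\Delta}{\eta a}\Big\rceil .$$
Thus $P=O(\lambda^2)$, $\Delta=O(a\lambda^3)$, and $T=O(\lambda^3)$.

There are $P$ phases. We will check that in each phase a port of rank $c\ge1$ demotes at most $\theta_c$ edges to rank $c-1$. A port of rank $c<\lambda$ therefore has at most $P\theta_{c+1}\le(P\theta_1)^{\tau_c}$ edges. This gives two invariants:

- every port of rank $c$, including $c=\lambda$, has at most $\Delta^{\tau_c}$ edges;
- every vertex is incident with at most $\Delta$ edges that are outgoing or flexible.

*One phase.* Every vertex has a *height* $h_t(v)$, equal to $0$ for $t\le0$. For a port $p$ of rank $c\ge1$, let $H_t(p)$ be the $(\theta_c+1)$-st largest of the values $h_{t-\tau_c}(v)$, where $v$ ranges over the tails of the edges of $p$. If $|p|\le\theta_c$, put $H_t(p)=-\infty$.

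Define
$$\varphi(z)=\min\Big\{1,\ \max\Big\{0,\ \frac12+\frac z{2T}\Big\}\Big\},\qquad\varphi(-\infty)=0 .$$
At time $t$, edges *charge* their ends as follows.

- A flexible edge $uv$ charges $\varphi(h_t(u)-h_t(v))$ to $v$, and symmetrically to $u$. These two charges sum to $1$.
- A fixed edge with tail $v$, lying in a port $p$ of rank $c$, charges $\varphi(H_t(p)+\tau_c+T-h_t(v))$ to $v$ and nothing to its head.

Let $\mathrm{load}_t(v)$ be the total charge to $v$. For $t\ge0$, set
$$h_{t+1}(v)=\begin{cases}h_t(v)+1&\text{if }\mathrm{load}_t(v)>(1+2\eta)a,\\ h_t(v)&\text{otherwise.}\end{cases}$$
Put $\mu=(1+\eta/2)^{1/T}$. We stop at a time $t^*=O(\lambda^3s)$ chosen so that
$$\Delta\mu^{-t^*}\le2^{-s-1}a.\tag{2}$$
We then demote every fixed edge whose charge at time $t^*$ is less than $1$.

Let us verify the bound on demotions. It is immediate if $|p|\le\theta_c$. Otherwise, the tail $v$ of a demoted edge satisfies $h_{t^*}(v)>H_{t^*}(p)+\tau_c$. Heights grow by at most one per step, so $h_{t^*-\tau_c}(v)>H_{t^*}(p)$. At most $\theta_c$ tails have this property.

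The next two claims concern a single phase.

**Claim 2.** *If $h_{t^*}(v)<t^*$, then $\mathrm{load}_{t^*}(v)\le(1+3\eta)a$. If $h_{t^*}(v)>0$, then $\mathrm{load}_{t^*}(v)\ge(1+\eta)a$.*

*Proof.* In one step, every height and every finite value $H_t(p)$ grows by $0$ or $1$. So if $v$ rises, no charge to $v$ increases, and if $v$ stays, no charge to $v$ decreases. In either case each charge changes by at most $1/(2T)$. The load therefore changes by at most $\Delta/(2T)\le\eta a$.

For the first assertion, consider the last step in which $v$ stays. Its load is at most $(1+2\eta)a$ before this step and at most $(1+3\eta)a$ after it. It does not increase later.

For the second, consider the last step in which $v$ rises. Its load is at least $(1+\eta)a$ after this step and does not decrease later. $\lrcorner$

From now on, suppose that $G$ is $a$-sparse outside $C$. For an integer $j$, let
$$L_j=\{v\in V\setminus C:\ h_{t^*}(v)\ge j\}.$$

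**Claim 3.** *For every integer $j$ we have $|L_j|\le\mu^{-j}|V|$.*

*Proof.* This is trivial for $j\le0$. Let $j\ge1$, and consider the edges that give a positive charge at time $t^*$ to some $v\in L_j$.

If such an edge is flexible, its other end has height greater than $j-T$. That end therefore lies in $L_{j-T}\cup C$.

Suppose the edge is fixed and lies in a port $p=(u,c)$ with $u\notin C$. Its charge is positive, so $H_{t^*}(p)>j-\tau_c-2T$. Heights never decrease, so more than $\theta_c$ edges of $p$ have tails of final height at least $j-\tau_c-2T$. At most $a\le\theta_c/2$ of these tails lie in $C$. Thus at least $\theta_c/2$ edges of $p$ have their tail in $L_{j-\tau_c-2T}$.

Let $Y$ be the set of all heads $u$ that arise in this way. Outdegrees are at most $k$, and each edge lies in one port. Hence
$$|Y|\le\sum_{c\ge1}\frac{2k}{\theta_c}\,|L_{j-\tau_c-2T}| .$$

All the edges under consideration are counted by $e_C(L_{j-T}\cup Y)$, and each charges at most $1$ in total. By Claim 2 and sparsity,
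$$(1+\eta)\,a|L_j|\le a\big(|L_{j-T}|+|Y|\big).$$
We now apply the induction hypothesis, together with $2k/\theta_c\le(\eta/8)4^{-\tau_c}$, $\mu\le2$, and $\mu^{2T}\le4$:
$$\begin{aligned}(1+\eta)|L_j|&\le\mu^{-j}|V|\Big(\mu^T+\frac\eta8\sum_{c\ge1}4^{-\tau_c}\mu^{\tau_c+2T}\Big)\\&\le\mu^{-j}|V|\Big(1+\frac\eta2+\frac\eta2\sum_{c\ge1}2^{-\tau_c}\Big)\le(1+\eta)\,\mu^{-j}|V|.\qquad\lrcorner\end{aligned}$$

*Averaging over the phases.* Let $F$ be the set of flexible edges after the last phase, and fix $S\subseteq V\setminus C$. At most $k|S|$ edges have their tail in $S$, and each is demoted at most $\lambda$ times. Hence in some phase at most $k\lambda|S|/P\le\eta a|S|$ of them are demoted. Let $F'\subseteq F$ be the set of flexible edges during that phase.

At time $t^*$ of that phase, every flexible edge inside $S$ charges exactly $1$ to $S$. So does every fixed edge with tail in $S$, unless it is demoted. Therefore
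$$\mathrm{cost}_F(S)\le\mathrm{cost}_{F'}(S)\le\eta a|S|+\sum_{v\in S}\mathrm{load}_{t^*}(v).$$
By Claim 2, the vertices of $S\setminus L_{t^*}$ have load at most $(1+3\eta)a$. Every vertex has load at most $\Delta$. By Claim 3 and (2), the vertices of $L_{t^*}$ thus contribute at most $2^{-s-1}a|V|$. This proves the required inequality. The phase depends on $S$, but the algorithm never needs to find it.

*Implementation.* For $1\le t\le t^*$, use a gate $(v,t)$ with stamp $2t$ to compute $h_t(v)$. For each nonempty port $p$ of rank $c\ge1$, use a gate $(p,t)$ with stamp $2t+1$ to compute $H_{t+\tau_c}(p)$ from the heights at time $t$. Values that depend only on heights at times $t\le0$ are stored as constants.

A vertex gate has at most $\Delta+1$ incoming and at most $\Delta+1$ outgoing wires. The gate $(p,t)$ feeds the gates $(v,t+\tau_c+1)$ of the tails of its edges. These are at most $\Delta^{\tau_c}$ wires, each of length $2\tau_c+1$.

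The circuit is thus $(\Delta+1)$-thin, with size $\widetilde O(\|G\|)$ and horizon $O(\lambda^3s)$. Lemma 1 evaluates it in $O(\lambda^5)$ rounds, and the final charges and demotions take $O(1)$ more. All $P$ phases together take $O(\lambda^7)$ rounds. ∎

### 4.2 From flexible edges to notifications

*Proof (of Lemma 3).* Suppose first that $a\le4\log^2n$. Apply Lemma 2, and then apply Lemma 4 to the edges that were not discarded. For each such edge with tail $v$ and head $u$, put $(v,u)$ in $N$. If the edge is flexible, also put $(u,v)$ in $N$. The outdegree of $N$ is $O(a\lambda^3)$.

Fix $S\subseteq V\setminus C$, and consider what each edge contributes to $\sum_{v\in S}\deg_N(v,S\cup C)$.

- A fixed edge contributes $1$ if its tail is in $S$. It contributes another $1$ if its head is in $S$ and its tail is in $S\cup C$.
- A flexible edge contributes $2$ if it lies inside $S$, contributes $1$ if it joins $S$ to $C$, and otherwise contributes nothing.
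- A discarded edge contributes at most $2$, and nothing if it lies inside $C$.

Edges of the first two kinds contribute at most $\mathrm{cost}_F(S)+e_C(S)$ in total. By sparsity and Lemmas 2 and 4,
$$\sum_{v\in S}\deg_N(v,S\cup C)\le(2+4\eta)\,a|S|+2^{-s}a|V|.\tag{3}$$

Now suppose that $a>4\log^2n$. Put $q=\lfloor a/\log^2n\rfloor$ and $a'=(1+\eta)a/q$, so that $a'\le4\log^2n$. Place each edge, independently and uniformly, in one of $q$ graphs $G_1,\dots,G_q$.

We claim that w.h.p. every $G_i$ is $a'$-sparse outside $C$. By sparsity and Hall's theorem, each edge not inside $C$ can be assigned to one of its ends outside $C$ so that no vertex receives more than $\lceil a\rceil$ edges. Fix such an assignment. Since $a/q\ge\log^2n$, the Chernoff bound shows that w.h.p. no vertex receives more than $a'$ edges of any $G_i$. Every edge counted by $e_C(S)$ is assigned to a vertex of $S$, so the claim follows.

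Run the first case on all the $G_i$ in parallel, with parameter $a'$. Omit isolated vertices, so that the total size of these graphs is $O(\|G\|)$. Let $N$ be the union of the resulting digraphs. Its outdegree is $O(qa'\lambda^3)=O(a\lambda^3)$.

Apparent degrees add up over the $G_i$, so (3) holds for $N$ with $qa'=(1+\eta)a$ in place of $a$. This suffices, because $(2+4\eta)(1+\eta)\le2+\varepsilon/4$ and $1+\eta\le2$. ∎

## 5 Orderings and colorings

We first peel with apparent degrees, which already proves Theorem 2. We then reduce the total memory and color the graph.

### 5.1 Peeling with notifications

**Lemma 5.** *In $O(\lambda^7)$ rounds and within budget, one can compute w.h.p. a partial block ordering of $G$ with $O(s)$ blocks and degeneracy at most $(2+\varepsilon)a$. If $G$ is $a$-sparse outside $C$, then w.h.p. at most $2^{-s}|V|$ vertices outside $C$ are left over. The algorithm is deterministic when $a\le4\log^2n$.*

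*Proof.* Compute $N$ by Lemma 3 with parameter $s'=s+\lceil\log(11/\varepsilon)\rceil$. Put $\pi=\min\{1,4\log^2n/a\}$, $\ell=\lceil10s'/\varepsilon\rceil$, and $X_0=V$.

In step $i=1,\dots,\ell$, sample every pair of $N$ independently with probability $\pi$. Estimate $\deg_N(v,X_{i-1})$ by
$$\#\{u: uv\in E,\ (u,v)\notin N\}+\frac1\pi\,\#\{u\in X_{i-1}:(u,v)\text{ is sampled in step }i\}.$$
Let $B_i$ consist of the vertices of $X_{i-1}$ whose estimate is at most $(2+3\varepsilon/4)a$. Put $X_i=X_{i-1}\setminus B_i$.

We claim that w.h.p., for all $v$ and $i$,
$$\begin{aligned}v\in B_i&\ \Longrightarrow\ \deg_N(v,X_{i-1})\le(2+\varepsilon)a,\\ v\in X_i&\ \Longrightarrow\ \deg_N(v,X_{i-1})>(2+\varepsilon/2)a.\end{aligned}\tag{4}$$
If $\pi=1$, the estimate is exact. Otherwise, condition on $X_{i-1}$, and let $y$ be the number of $u\in X_{i-1}$ with $(u,v)\in N$. If $y\le4a$, the Chernoff bound shows that the error exceeds $\varepsilon a/4$ with probability $\exp(-\Omega(\log^2n))$. If $y>4a$, then except with such a probability, both the estimate and the apparent degree exceed $3a$. A union bound gives (4).

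Apparent degrees bound true degrees from above. The first implication in (4) therefore gives the bound on the degeneracy, with no assumption on $G$.

Suppose now that $G$ is $a$-sparse outside $C$, and let $S_i=X_i\setminus C$. Since $X_{i-1}\subseteq S_{i-1}\cup C$, the second implication and Lemma 3 give
$$(2+\varepsilon/2)|S_i|\le(2+\varepsilon/4)|S_{i-1}|+2^{1-s'}|V| .$$
Hence $|S_i|\le(1-\varepsilon/10)|S_{i-1}|+2^{-s'}|V|$. Iterating, we get $|S_\ell|\le(11/\varepsilon)2^{-s'}|V|\le2^{-s}|V|$.

For the implementation, draw all samples in advance. A gate $(v,i)$ with stamp $i$ decides whether $v\in X_i$. It feeds $(v,i+1)$ and the gates $(u,i+1)$ for which $(v,u)$ is sampled in step $i+1$. All fan-outs are $O(\lambda^3\log^2n)$, with certainty if $\pi=1$ and w.h.p. otherwise. Lemma 1 evaluates this circuit in $O(\lambda^2)$ rounds. ∎

Let $\mathcal A$ be the set of numbers $(1+\varepsilon)^j/2$ for $j=0,1,\dots$, up to the first one that is at least $n$. It has $O(\log n)$ elements.

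*Proof (of Theorem 2).* Run Lemma 5 in parallel for all $a\in\mathcal A$, with $s=\lceil\log n\rceil+1$.

Let $C_a=\{v:\mathrm{core}(v)>a\}$. The vertices outside $C_a$ can be deleted one by one, each having degree at most $a$ when it is deleted. Counting every edge at its first deleted end shows that $G$ is $a$-sparse outside $C_a$. Since $2^{-s}n<1$, w.h.p. the run for $a$ places every vertex of coreness at most $a$ in a block.

Conversely, suppose this run places $v$ in a block. Take a subgraph of minimum degree $\mathrm{core}(v)$ that contains $v$, and a vertex of this subgraph in the earliest block that meets it. The bound on the degeneracy at this vertex gives $\mathrm{core}(v)\le(2+\varepsilon)a$.

For isolated vertices, output $0$. For any other $v$, output $(2+\varepsilon)a$, where $a$ is the smallest value whose run places $v$ in a block. The output lies between $\mathrm{core}(v)$ and $(2+\varepsilon)(1+\varepsilon)\,\mathrm{core}(v)$. The total memory is $\widetilde O((m+n)n^\gamma)$. Rescaling $\varepsilon$ and $\gamma$ completes the proof. ∎

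### 5.2 Near-linear total memory

From here on we take $\gamma=1$. As the graph shrinks, the freed memory lets us increase $s$.

Put $s_i=2^i\lambda$. Call a block ordering *tapered* if it splits into consecutive segments $W_0,W_1,\dots$ such that $W_i$ has $O(s_i)$ blocks and at most $2^{\lambda-s_i}n$ vertices. Only segments with $s_i\le\lambda+\log n$ can be nonempty, and we omit the others. A tapered ordering thus has $O(\lambda)$ segments and $O(\log n)$ blocks.

**Lemma 6.** *In $O(\lambda^8)$ rounds and total memory $\widetilde O(m+n)$, one can compute w.h.p. a number $\beta$ with $1\le\beta\le(2+4\varepsilon)\rho$ and a tapered block ordering of the input graph with degeneracy at most $\beta$. The algorithm is deterministic when $\rho\le\log^2n$.*

*Proof.* We make one run for each $a\in\mathcal A$. The first block consists of the vertices of degree at most $2a$. The set $V_0$ of remaining vertices has size at most $m/a$.

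In stage $i=0,1,\dots$, as long as $V_i$ is nonempty, do the following.

1. Abort if $G[V_i]$ has more than $a|V_i|$ edges.
2. Apply Lemma 5 to $G[V_i]$ with $s=s_i$. Append the resulting blocks, and let $V_{i+1}$ be the set of leftover vertices.
3. Abort if $|V_{i+1}|>2^{-s_i}|V_i|$.

Until a run aborts, we have $|V_i|\le2^{\lambda-s_i}|V_0|$. So there are $O(\lambda)$ stages. Each uses memory $\widetilde O(m+n)$, because
$$2^{s_i}\|G[V_i]\|\le2^\lambda(1+a)|V_0|\le3\cdot2^\lambda m .$$
A run that does not abort yields w.h.p. a block ordering of degeneracy at most $(2+\varepsilon)a$. It is tapered, with $W_0=V\setminus V_1$ and $W_i=V_i\setminus V_{i+1}$ for $i\ge1$.

Since $\rho\ge1/2$, some $a\in\mathcal A$ lies in $[\rho,(1+\varepsilon)\rho]$. By Lemma 5 with $C=\emptyset$, w.h.p. its run does not abort. Return the completed run with the smallest $a$, together with $\beta=(2+\varepsilon)a\le(2+4\varepsilon)\rho$.

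We execute the runs with $a\le4\log^2n$ first, in parallel. The others are executed, also in parallel, only if all of these abort. Thus no randomness is used when $\rho\le\log^2n$. ∎

### 5.3 Coloring along a block ordering

**Lemma 7.** *Given $\beta\ge1$ and a tapered block ordering of degeneracy at most $\beta$, one can compute w.h.p. a proper coloring with at most $(1+\varepsilon)\beta+1$ colors, in $O(\lambda^5)$ rounds and total memory $\widetilde O(m+n)$.*

*Proof.* Suppose first that $\beta\le4\log^2n$. We use $\lfloor(1+\eta)\beta\rfloor+1$ colors and treat the segments from last to first. The *forward neighbors* of a vertex are its at most $\beta$ neighbors in the same or a later block.

Let $U$ be the set of uncolored vertices of the current segment $W_i$. We keep a parameter $s\ge s_i$, initially $s_i$, such that $|U|\le2^{\lambda-s}n$. We show how to color all but $2^{-s}|U|$ vertices of $U$. We then double $s$ and repeat, so the segment is finished after $O(\lambda)$ iterations.

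An iteration consists of $t$ steps, with $t$ chosen below. A vertex of $U$ is *ready* in a step if, at the start of the step, it is uncolored and all its neighbors in later blocks are colored. In each step, every uncolored vertex of $U$ draws a uniformly random color. A ready vertex keeps its draw unless a forward neighbor already has that color or has just drawn it.

The neighbors of a ready vertex in earlier blocks are neither colored nor ready, so the coloring stays proper. Each forward neighbor excludes at most one color. Hence, conditioned on all previous steps, a ready vertex becomes colored with probability at least $1-1/(1+\eta)\ge\eta/2$.

Let $\ell=O(s)$ be the number of blocks of $W_i$, and suppose $v\in U$ is uncolored after $t$ steps. Starting at $v$, repeatedly move to the neighbor in $U$ in a later block that is colored last. Here a vertex that stays uncolored counts as colored at time $\infty$. This gives a path with at most $\ell$ vertices. Its last vertex is ready from step $1$ until it is colored. Each other vertex is ready from the moment its successor is colored until it is colored itself. So the path contains a ready vertex in each of the $t$ steps.

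For a fixed path, each step with a ready vertex colors a vertex of the path with conditional probability at least $\eta/2$. There can be at most $\ell$ such successes. For $t\ge4\ell/\eta$, the probability that the path has a ready vertex in all $t$ steps is therefore at most
$$\Pr[\mathrm{Bin}(t,\eta/2)\le\ell]\le e^{-\eta t/16}.$$

There are at most $(\beta+1)^\ell=2^{O(\lambda s)}$ possible paths from $v$. For a suitable $t=O(\lambda s)$, the vertex $v$ thus stays uncolored with probability at most $2^{-s-1}$. By Markov's inequality, with probability at least $1/2$ at most $2^{-s}|U|$ vertices stay uncolored. We run $O(\log n)$ independent copies and keep the best one, which succeeds w.h.p.

With the draws made in advance, an iteration is a timed circuit with one gate for each vertex of $U$ and each step. Its fan-in is at most $\beta+1$. Lemma 1 evaluates it in $O(\lambda^3)$ rounds with memory $\widetilde O(2^s|U|)=\widetilde O(n)$. There are $O(\lambda^2)$ iterations in total.

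Finally, suppose $\beta>4\log^2n$. Split the vertices independently and uniformly into $q=\lfloor\beta/\log^2n\rfloor$ parts, and delete the edges between different parts. By the Chernoff bound, w.h.p. the same ordering now has degeneracy at most $\beta'=(1+\eta)\beta/q\le4\log^2n$. Color this graph as above, and pair the color of each vertex with the index of its part. The result is a proper coloring of the original graph, and the number of colors is at most
$$q\big((1+\eta)\beta'+1\big)=(1+\eta)^2\beta+q\le(1+\varepsilon)\beta .\qquad∎$$

### 5.4 Completing the proof of Theorem 1

*Proof (of Theorem 1).* Lemma 6 gives a tapered block ordering of degeneracy at most $\beta\le(2+4\varepsilon)\rho$. Order each block by vertex identifiers, and direct every edge toward its later end. This orientation is acyclic and has outdegree at most $\beta$. Both objects are obtained deterministically when $\rho\le\log^2n$.

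Lemma 7 gives a proper coloring with at most $(1+\varepsilon)\beta+1\le(2+10\varepsilon)\rho+1$ colors. The whole computation takes $O(\lambda^8)$ rounds and total memory $\widetilde O(m+n)$. Replacing $\varepsilon$ by $\varepsilon/10$ gives the stated bounds. ∎

## 6 Conclusions

We have shown that the guarantees of $O(\log n)$ steps of peeling can be obtained in $\mathrm{poly}(\log\log n)$ rounds of strongly sublinear MPC. We did not optimize the exponent. The natural target is $O(\log\log n)$ rounds. This is known for forests [6, 12], and the conditional lower bounds for component-stable algorithms [7] suggest that it cannot be beaten.

Two questions concern resources. For the ordering, randomness serves only to handle densities above $\log^2n$, and we do not know whether it is needed there. Theorem 2 uses an extra factor $n^\gamma$ of total memory, because the dense part of the graph need not shrink. It would be interesting to remove this factor.

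Our method does not directly cover the peeling processes used for matching and vertex cover. We pay for a delay by a decrease in the number of active vertices or edges. Those processes measure progress by the maximum degree, and we know no comparable way to pay for delays there.
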